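\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.65cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A critical fourth-order Neumann problem]{A short proof of non-rigidity for a Paneitz-Branson type equation with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonheure, Cheikh Ali and Nascimento proved that the best constant in a critical second order Sobolev inequality with Neumann condition is attained, and that the optimizers are nonconstant above an explicit threshold. We give a short proof of this theorem, with the same threshold. A comparison principle lets us use a radial bubble as a test function although it violates the boundary condition. A pointwise inequality then replaces the curvature expansion of the Rayleigh quotient. All dimensions $N\ge5$ are treated at once.
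\end{abstract}

\maketitle

\section{Introduction}

For $N\ge5$ and $p=2N/(N-4)$, let $S$ be the best constant in the Sobolev inequality
\begin{equation}\label{sobolev}
S\|u\|_{L^p(\R^N)}^2\le\|\Delta u\|_{L^2(\R^N)}^2,\qquad u\in H^2(\R^N).
\end{equation}
Both sides scale in the same way, so minimizing sequences for related problems on bounded domains may concentrate at a point. The classical remedy, due to Aubin \cite{Au} and to Brezis and Nirenberg \cite{BN}, is to find the least energy that concentration requires and to exhibit a test function with smaller energy. For the second order Neumann problem this was done by Adimurthi and Mancini \cite{AM} and by Wang \cite{Wa}. They center a Sobolev extremal, or bubble, at a boundary point of positive mean curvature.

Let $\Omega\subset\R^N$ be a bounded open set with smooth boundary and outer unit normal $\nu$, and let $\alpha>0$. Bonheure, Cheikh Ali and Nascimento \cite{BCN} studied the fourth-order problem
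\begin{equation}\tag{$P_\nu$}\label{P}
\begin{cases}
\Delta^2u-\Delta u+\alpha u=|u|^{\frac{8}{N-4}}u&\text{in }\Omega,\\
\partial_\nu u=\partial_\nu(\Delta u)=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Its weak solutions are the critical points of $\frac12J(u)-\frac1p\int_\Omega|u|^p\,dx$ on $H^2_\nu(\Omega)$, where
\[
H^2_\nu(\Omega)=\{u\in H^2(\Omega):\partial_\nu u=0\text{ on }\partial\Omega\},\qquad
J(u)=\int_\Omega(|\Delta u|^2+|\nabla u|^2+\alpha u^2)\,dx .
\]
Set
\begin{equation}\label{inf}
\Sigma_\nu(\Omega)=\inf\big\{J(u):u\in H^2_\nu(\Omega),\ \|u\|_{L^p(\Omega)}=1\big\},\qquad S_+=\frac{S}{2^{4/N}}.
\end{equation}
A solution has \emph{least energy} if, once normalized in $L^p(\Omega)$, it attains this infimum. We prove the main result of \cite{BCN} in the following form. It contains Theorem 1 of that paper, together with the existence statement and the threshold obtained in its proof.

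\begin{theorem}\label{main}
Let $N\ge5$ and let $\Omega\subset\R^N$ be a bounded open set with smooth boundary. For every $\alpha>0$, we have $\Sigma_\nu(\Omega)<S_+$, the infimum in \eqref{inf} is attained, and \eqref{P} has a least energy solution. If
\[
\alpha\ge\overline\alpha(N,|\Omega|):=\frac{S}{(2|\Omega|)^{4/N}},
\]
then every least energy solution is nonconstant.
\end{theorem}

The main difficulty is the strict inequality. Unlike in the second order case, the condition $\partial_\nu u=0$ is built into the space, and a radial bubble does not satisfy it. In \cite{BCN} the bubble is therefore transplanted by normal coordinates. Its Laplacian and the volume element are expanded in terms of the principal curvatures, the sign of the resulting coefficient is found with Gamma functions, and $N=5$ is treated separately. Pistoia, Schiera and Tavares \cite{PST} later used undeformed bubbles in a dual formulation of critical Lane-Emden systems. Their asymptotic estimates cover the pure biharmonic Neumann problem for $N\ge7$, and they reach $N=5,6$ by a different argument.

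Our proof rests on two observations.
\begin{enumerate}
\item A nonnegative test function only needs to satisfy $\partial_\nu\varphi\le0$ (Lemma \ref{comparison}). A radially decreasing function centered at a point of convexity of $\partial\Omega$, and supported near that point, has this property.
\item The bubble $U$ satisfies $|\Delta U|^2\ge\theta U^p$ \emph{pointwise}, with a constant $\theta>2/p$. Hence removing any small piece from the half-space lowers the quotient $\int|\Delta U|^2/(\int U^p)^{2/p}$, whatever the shape of the piece.
\end{enumerate}
It then suffices to know that $\Omega$ lies in a ball that touches it at the center of the bubble. The idea of improving a competitor by solving a second order problem and applying the maximum principle is well known. It is used for Navier conditions in \cite{Vo,GGS}, and in \cite[Section 6]{BCN} to show that minimizers have one sign when $\alpha\le1/4$. Here it serves to relax the boundary condition.

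The energy of concentration is identified by the following inequality.

\begin{lemma}\label{cherrier}
For every $\tau>0$ there is $B(\tau)>0$ such that, for all $u\in H^2_\nu(\Omega)$,
\[
S_+^{1/2}\|u\|_{L^p(\Omega)}\le(1+\tau)\|\Delta u\|_{L^2(\Omega)}+B(\tau)\|u\|_{H^1(\Omega)}.
\]
\end{lemma}

This is equivalent to the inequality in \cite[Lemma 1]{BCN}. It is a second order analogue of an inequality of Cherrier \cite{Ch}, and it is extended to other exponents in \cite{PST}. We include a proof. It keeps the idea of even reflection from \cite{BCN}, but one reflection across the whole of $\partial\Omega$ takes the place of the half-space problem and of the covering by charts.

Section \ref{s:prelim} lists the classical results that we quote. In Section \ref{s:compact} we show that the strict inequality yields a minimizer. In Section \ref{s:estimates} we establish this inequality and prove Theorem \ref{main}. Lemma \ref{cherrier} is proved in Section \ref{s:sobolev}.

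\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $B_r$ for the ball of radius $r$ about the origin, and $x=(x',x_N)$. The letters $c$ and $C$ denote positive constants that depend only on $\Omega$ and $\alpha$.

For $a>0$ and $f\in L^2(\Omega)$, the equation $-\Delta u+au=f$ has a unique solution $u\in H^2_\nu(\Omega)$, and $\|u\|_{H^2(\Omega)}\le C(a,\Omega)\|f\|_2$; see \cite[Theorem 9.26]{Br}. In particular,
\begin{equation}\label{regularity}
\|u\|_{H^2(\Omega)}\le C(\|\Delta u\|_2+\|u\|_2)\qquad\text{for all }u\in H^2_\nu(\Omega).
\end{equation}
So $J^{1/2}$ is an equivalent Hilbert norm on $H^2_\nu(\Omega)$, and $\Sigma_\nu(\Omega)>0$ by the Sobolev embedding.

The extremals of \eqref{sobolev} are known \cite{Lieb,Lions,EFJ}. For $\eps>0$, let
\[
U_\eps(x)=\gamma\Big(\frac{\eps}{\eps^2+|x|^2}\Big)^{\frac{N-4}{2}},\qquad
\gamma^{p-2}=(N-4)(N-2)N(N+2),
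\]
and
\[
V_\eps(x):=-\Delta U_\eps(x)=\gamma(N-4)\,\eps^{\frac{N-4}{2}}\frac{N\eps^2+2|x|^2}{(\eps^2+|x|^2)^{N/2}}.
\]
Then $\int_{\R^N}V_\eps^2\,dx=\int_{\R^N}U_\eps^p\,dx=S^{N/4}$. By symmetry, on $\R^N_+=\{x_N>0\}$,
\begin{equation}\label{mass}
\int_{\R^N_+}V_\eps^2\,dx=\int_{\R^N_+}U_\eps^p\,dx=m:=\tfrac12S^{N/4},\qquad m^{1-2/p}=m^{4/N}=S_+.
\end{equation}
The formulas also show that, up to factors bounded above and below in terms of $N$,
\begin{equation}\label{size}
U_\eps\asymp\eps^{\frac{N-4}{2}}(\eps+|x|)^{4-N},\qquad V_\eps\asymp\eps^{\frac{N-4}{2}}(\eps+|x|)^{2-N}.
\end{equation}

Finally, we use the Brezis-Lieb lemma \cite{BL}: if $(u_k)$ is bounded in $L^p(\Omega)$ and $u_k\to u$ a.e., then $\|u_k\|_p^p=\|u\|_p^p+\|u_k-u\|_p^p+o(1)$.

\section{A compactness criterion}\label{s:compact}

The next lemma is \cite[Lemma 3]{BCN}. Its proof is the standard argument of \cite{BL,BN}.

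\begin{lemma}\label{compact}
If $\Sigma_\nu(\Omega)<S_+$, then the infimum in \eqref{inf} is attained.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_\nu(\Omega)$ and take a minimizing sequence $(u_k)$. Along a subsequence, $u_k\to u$ weakly in $H^2_\nu(\Omega)$, strongly in $H^1(\Omega)$, and a.e. Put $v_k=u_k-u$ and $t=\|u\|_p^p\in[0,1]$. The Brezis-Lieb lemma gives $\|v_k\|_p^p\to1-t$. Since $v_k\to0$ in $H^1(\Omega)$ and $\tau$ is arbitrary in Lemma \ref{cherrier}, we get $\liminf J(v_k)\ge S_+(1-t)^{2/p}$. By weak convergence, $J(u_k)=J(u)+J(v_k)+o(1)$. Therefore
\[
\Sigma\ge J(u)+S_+(1-t)^{2/p}\ge\Sigma t^{2/p}+S_+(1-t)^{2/p}\ge\Sigma t+S_+(1-t).
\]
As $\Sigma<S_+$, this forces $t=1$. The first inequality then shows that $u$ is a minimizer.
\end{proof}

\section{Asymptotic estimates}\label{s:estimates}

Throughout this section, $a=1+\alpha$ and $L=-\Delta+a$. We first relax the boundary condition.

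\begin{lemma}\label{comparison}
Let $\varphi\in C^2(\overline\Omega)$ satisfy $\varphi\ge0$ in $\Omega$ and $\partial_\nu\varphi\le0$ on $\partial\Omega$. Then
\[
\Sigma_\nu(\Omega)\,\|\varphi\|_p^2\le\|L\varphi\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $u\in H^2_\nu(\Omega)$ solve $Lu=L\varphi$. Testing $L(\varphi-u)=0$ with $w=(\varphi-u)^+$ gives
\[
\int_\Omega(|\nabla w|^2+aw^2)\,dx=\int_{\partial\Omega}w\,\partial_\nu\varphi\le0 .
\]
Hence $u\ge\varphi\ge0$. Using $2a\ge1$ and $a^2\ge\alpha$, and integrating by parts, we obtain
\[
\Sigma_\nu(\Omega)\|\varphi\|_p^2\le\Sigma_\nu(\Omega)\|u\|_p^2\le J(u)
\le\|\Delta u\|_2^2+2a\|\nabla u\|_2^2+a^2\|u\|_2^2=\|Lu\|_2^2=\|L\varphi\|_2^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{strict}
For every $\alpha>0$, we have $\Sigma_\nu(\Omega)<S_+$.
\end{lemma}

\begin{proof}
\emph{Step one: The test function.} Fix a point of $\Omega$, and take a point of $\overline\Omega$ at maximal distance $R$ from it. The second point lies on $\partial\Omega$. After a rigid motion, the two points are $Re_N$ and $0$. Then $\Omega$ lies in the open ball of center $Re_N$ and radius $R$, so
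\begin{equation}\label{paraboloid}
\Omega\subset\{x_N>|x'|^2/(2R)\}\subset\R^N_+ .
\end{equation}
Near the origin, $\Omega$ is the set $\{x_N>g(x')\}$, where $g$ is smooth, $g(0)=0$ and $g(x')\ge|x'|^2/(2R)$. Thus $\nabla g(0)=0$ and $D^2g(0)$ is positive definite. Consequently $g$ is convex near $0$, which gives $x'\cdot\nabla g(x')\ge g(x')$ there. Since $\nu$ is a positive multiple of $(\nabla g,-1)$, there is $\rho\in(0,R)$ such that
\[
x\cdot\nu(x)\ge0\qquad\text{on }\partial\Omega\cap B_{2\rho}.
\]
Fix a radial, radially nonincreasing $\eta\in C_c^\infty(B_{2\rho})$ with $\eta=1$ on $B_\rho$. For $0<\eps<\rho$, put $\varphi_\eps=\eta U_\eps$. Then $\varphi_\eps\ge0$, and $\nabla\varphi_\eps(x)$ is a nonpositive multiple of $x$. So $\partial_\nu\varphi_\eps\le0$ on $\partial\Omega$, and Lemma \ref{comparison} applies to $\varphi_\eps$.

\medskip
\emph{Step two: The missing energy.} Set
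\[
\omega=\Omega\cap B_\rho,\qquad D_\eps=\int_{\R^N_+\setminus\omega}V_\eps^2\,dx=m-\int_\omega V_\eps^2\,dx .
\]
Since $\nabla g(0)=0$, every point of $\R^N_+$ belongs to $\omega/\eps$ for all small $\eps$. By scaling and dominated convergence, $D_\eps=\int_{\R^N_+\setminus(\omega/\eps)}V_1^2\,dx\to0$ as $\eps\to0$.

By \eqref{paraboloid}, the set $\{\eps<|x'|<\rho,\ 0<x_N<|x'|^2/(2R)\}$ is contained in $\R^N_+\setminus\omega$. On this set $\eps+|x|\le3|x'|$, so \eqref{size} gives
\begin{equation}\label{gain}
D_\eps\ge c\,\eps^{N-4}\int_{\eps<|x'|<\rho}|x'|^{4-2N}|x'|^2\,dx'\ge c\,\eps^{N-4}\int_\eps^\rho s^{4-N}\,ds .
\end{equation}

\medskip
\emph{Step three: The numerator.} On $\omega$ we have $L\varphi_\eps=V_\eps+aU_\eps$, and by \eqref{size},
\[
|L\varphi_\eps|^2-V_\eps^2=2aU_\eps V_\eps+a^2U_\eps^2\le C\eps^{N-4}(\eps+|x|)^{6-2N}.
\]
On $B_{2\rho}\setminus B_\rho$ we have $|L\varphi_\eps|^2\le C\eps^{N-4}\le C\eps^{N-4}(\eps+|x|)^{6-2N}$. Integrating in polar coordinates,
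\[
\|L\varphi_\eps\|_2^2\le m-D_\eps+C\eps^{N-4}\int_\eps^{3\rho}s^{5-N}\,ds .
\]
Because $N\ge5$, the last integral in \eqref{gain} tends to infinity as $\eps\to0$. The integrand here carries one more factor $s$, so $\int_\eps^{3\rho}s^{5-N}\,ds=o\big(\int_\eps^\rho s^{4-N}\,ds\big)$. Hence
\begin{equation}\label{numerator}
\|L\varphi_\eps\|_2^2\le m-D_\eps+o(D_\eps).
\end{equation}

\medskip
\emph{Step four: The denominator.} The formulas for $U_\eps$ and $V_\eps$ give, at every point,
\[
\frac{V_\eps^2}{U_\eps^p}=\frac{(N-4)\,(N+2|x|^2/\eps^2)^2}{(N-2)N(N+2)}\ge\theta:=\frac{N(N-4)}{N^2-4}.
\]
Therefore, by \eqref{mass},
\begin{equation}\label{denominator}
\|\varphi_\eps\|_p^p\ge\int_\omega U_\eps^p\,dx=m-\int_{\R^N_+\setminus\omega}U_\eps^p\,dx\ge m-\frac{D_\eps}{\theta}.
\end{equation}

\medskip
\emph{Step five: Conclusion.} Note that $2/(p\theta)=1-4/N^2$ and that $0<D_\eps\to0$. Lemma \ref{comparison}, \eqref{numerator} and \eqref{denominator} give, for small $\eps$,
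\[
\Sigma_\nu(\Omega)\le\frac{m-D_\eps+o(D_\eps)}{(m-D_\eps/\theta)^{2/p}}
=S_+\Big(1-\frac{4}{N^2}\,\frac{D_\eps}{m}+o(D_\eps)\Big)<S_+ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{strict} and \ref{compact}, $\Sigma_\nu(\Omega)<S_+$ and the infimum is attained at some $u$. By the Lagrange multiplier rule, $\Sigma_\nu(\Omega)^{(N-4)/8}u$ is a least energy solution of \eqref{P}. A nonzero constant $v$ satisfies $J(v)/\|v\|_p^2=\alpha|\Omega|^{4/N}$. For $\alpha\ge\overline\alpha$ this value is at least $S_+$, hence larger than $\Sigma_\nu(\Omega)$. So no least energy solution is constant.
\end{proof}

\section{A second order Sobolev inequality by reflection}\label{s:sobolev}

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. For $\delta_0>0$ small enough, $d$ is smooth near the closure of $T=\{|d|<\delta_0\}$. Moreover, each $x\in T$ can be written uniquely as $x=y-t\nu(y)$ with $y\in\partial\Omega$ and $|t|<\delta_0$, and then $d(x)=t$ and $\nabla d(x)=-\nu(y)$; see \cite[Section 14.6]{GT}. Thus
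\[
\sigma(x)=x-2d(x)\nabla d(x)
\]
is a smooth involution of $T$ that fixes $\partial\Omega$ and exchanges its two sides. Its differential is
\[
D\sigma=I-2\nabla d\otimes\nabla d-2d\,D^2d .
\]
Since $|\nabla d|=1$, the matrix $I-2\nabla d\otimes\nabla d$ is orthogonal. It follows that
\begin{equation}\label{orthogonal}
D\sigma\,(D\sigma)^{\mathsf T}=I+O(|d|),\qquad|\det D\sigma|=1+O(|d|).
\end{equation}

\begin{proof}[Proof of Lemma \ref{cherrier}]
Let $\delta\in(0,\delta_0)$ be small. Constants that depend on $\delta$ are written $C_\delta$.

\medskip
\emph{Step one: Functions supported near the boundary.} Let $w\in H^2_\nu(\Omega)$ vanish on $\{d\ge\delta\}$. Define $\widetilde w=w$ in $\Omega$, $\widetilde w=w\circ\sigma$ in $T\setminus\Omega$, and $\widetilde w=0$ elsewhere. On $\partial\Omega$, in the sense of traces,
\[
w\circ\sigma=w,\qquad\nabla(w\circ\sigma)=\nabla w-2(\partial_\nu w)\nu=\nabla w .
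\]
Hence $\widetilde w\in H^2(\R^N)$. By the chain rule and \eqref{orthogonal},
\[
|\Delta(w\circ\sigma)|\le\big(|\Delta w|+C\delta|D^2w|+C|\nabla w|\big)\circ\sigma\qquad\text{in }T\setminus\overline\Omega .
\]
Changing variables by $\sigma$ and using \eqref{orthogonal} again, we find
\begin{align*}
\|\widetilde w\|_{L^p(\R^N)}&\ge2^{1/p}(1-C\delta)\|w\|_p,\\
\|\Delta\widetilde w\|_{L^2(\R^N)}&\le2^{1/2}\big(\|\Delta w\|_2+C\delta\|w\|_{H^2(\Omega)}+C\|w\|_{H^1(\Omega)}\big).
\end{align*}
Apply \eqref{sobolev} to $\widetilde w$. Since $2^{2/p-1}S=S_+$ and $\|w\|_p\le C\|w\|_{H^2(\Omega)}$, we get
\begin{equation}\label{collar}
S_+^{1/2}\|w\|_p\le\|\Delta w\|_2+C\delta\|w\|_{H^2(\Omega)}+C\|w\|_{H^1(\Omega)}.
\end{equation}
The same inequality holds if $w\in H^2(\Omega)$ has compact support in $\Omega$, by \eqref{sobolev} and $S_+<S$.

\medskip
\emph{Step two: Splitting into two pieces.} Choose $\vartheta\in C_c^\infty(\Omega)$ equal to $\pi/2$ on $\{d\ge\delta\}$, and put $\chi_1=\cos\vartheta$, $\chi_2=\sin\vartheta$. Let $u\in H^2_\nu(\Omega)$. The function $\chi_1u$ equals $u$ near $\partial\Omega$ and vanishes on $\{d\ge\delta\}$, while $\chi_2u$ has compact support in $\Omega$. So \eqref{collar} applies to both. As $|\chi_i|\le1$ and $|D^2(\chi_iu)-\chi_iD^2u|\le C_\delta(|\nabla u|+|u|)$, it yields
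\[
S_+^{1/2}\|\chi_iu\|_p\le\|\chi_i\Delta u\|_2+C\delta\|u\|_{H^2(\Omega)}+C_\delta\|u\|_{H^1(\Omega)},\qquad i=1,2.
\]
Since $\chi_1^2+\chi_2^2=1$,
\[
\|u\|_p^2=\|\chi_1^2u^2+\chi_2^2u^2\|_{p/2}\le\|\chi_1u\|_p^2+\|\chi_2u\|_p^2,\qquad
\|\chi_1\Delta u\|_2^2+\|\chi_2\Delta u\|_2^2=\|\Delta u\|_2^2 .
\]
The triangle inequality in $\R^2$ and \eqref{regularity} now give
\[
S_+^{1/2}\|u\|_p\le(1+C\delta)\|\Delta u\|_2+C_\delta\|u\|_{H^1(\Omega)}.
\]
Choosing $\delta$ with $C\delta\le\tau$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Adimurthi and G. Mancini, \emph{The Neumann problem for elliptic equations with critical nonlinearity}, in: Nonlinear Analysis, a tribute in honour of Giovanni Prodi, Scuola Norm. Sup., Pisa, 1991, 9--25.

\bibitem{Au} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. 55 (1976), 269--296.

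\bibitem{BCN} D. Bonheure, H. Cheikh Ali and R. Nascimento, \emph{A Paneitz-Branson type equation with Neumann boundary conditions}, Adv. Calc. Var. 14 (2021), 499--519. Numbering as in arXiv:1903.10275.

\bibitem{Br} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{Ch} P. Cherrier, \emph{Meilleures constantes dans des in\'egalit\'es relatives aux espaces de Sobolev}, Bull. Sci. Math. 108 (1984), 225--262.

\bibitem{EFJ} D. E. Edmunds, D. Fortunato and E. Jannelli, \emph{Critical exponents, critical dimensions and the biharmonic operator}, Arch. Rational Mech. Anal. 112 (1990), 269--289.

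\bibitem{GGS} F. Gazzola, H.-C. Grunau and G. Sweers, \emph{Optimal Sobolev and Hardy-Rellich constants under Navier boundary conditions}, Ann. Mat. Pura Appl. 189 (2010), 475--486.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985), no. 1, 145--201.

\bibitem{PST} A. Pistoia, D. Schiera and H. Tavares, \emph{Existence of solutions on the critical hyperbola for a pure Lane-Emden system with Neumann boundary conditions}, Int. Math. Res. Not. IMRN (2024); arXiv:2211.04839.

\bibitem{Vo} R. C. A. M. van der Vorst, \emph{Best constant for the embedding of the space $H^2\cap H^1_0(\Omega)$ into $L^{2N/(N-4)}(\Omega)$}, Differential Integral Equations 6 (1993), 259--276.

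\bibitem{Wa} X.-J. Wang, \emph{Neumann problems of semilinear elliptic equations involving critical Sobolev exponents}, J. Differential Equations 93 (1991), 283--310.

\end{thebibliography}

\end{document}
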